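\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Limit curves of multiple SLE with many slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ chordal SLE$_\kappa$ curves, $0\le\kappa<8$, which grow simultaneously from an arbitrary bounded configuration on $\R$ towards infinity. We show that the individual curves converge as $N\to\infty$, together with their time parametrizations. The limits are level lines of the imaginary part of the logarithmic potential of the starting points, and the tips move according to a free convolution semigroup. We also prove that the Loewner maps converge at the rate $1/N$, up to logarithmic factors, down to microscopic distances from the hull. This power of $N$ is optimal. Finally, the limit hull is determined for every compactly supported initial measure. Its boundary in the upper half-plane is of class $C^{1,1/3}$, and an example shows that the exponent is sharp.
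\end{abstract}

\maketitle

\section{Introduction}

Let $0\le\kappa<8$ and $x_1\le\dots\le x_N$. Simultaneously growing multiple SLE$_\kappa$ from these points to $\infty$ is the Loewner chain
\begin{equation}\label{loewner}
\partial_t\hat g_t(z)=\frac2N\sum_{k=1}^N\frac1{\hat g_t(z)-V_k(t)},\qquad \hat g_0(z)=z,
\end{equation}
driven by the Dyson Brownian motion
\begin{equation}\label{dyson}
dV_k=\sqrt{\frac\kappa N}\,dB_k+\frac4N\sum_{j\ne k}\frac{dt}{V_k-V_j},\qquad V_k(0)=x_k,
\end{equation}
where the $B_k$ are independent standard Brownian motions. For $\kappa\le4$ and distinct starting points its hull consists of $N$ disjoint slits. See [3, 7] for the origin of the model and [14] for its curves.

Del Monaco and Schlei{\ss}inger asked in what sense multiple SLE has a limit as the number of curves tends to infinity, and how the limit can be described [10, Question 2.3]. For \eqref{loewner} they proved that, if the starting points have a limiting distribution $\mu$, then $\hat g_t$ converges locally uniformly to a Loewner chain driven by the free convolutions of $\mu$ with semicircular laws; see also [9]. They also showed that the limit hull has an analytic boundary for large $t$. Hotta and Katori [11] computed this hull when $\mu$ is a point mass or a symmetric two-point measure. The rate $N^{-1/3+\epsilon}$ was obtained by Campbell, Luh and Margarint [6] for $\kappa\in\{4,8\}$, with all points starting at the origin, on fixed sets away from the hull. They left open both estimates near the hull and the geometry of the curves. Locally uniform convergence of the maps gives no information on the curves, since these lie inside the hull.

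In this paper we settle these problems for the chain \eqref{loewner}. Put $L(z)=\frac1N\sum_k\log(z-x_k)$. In the conformal coordinate $L$, the $k$-th curve follows the line $\Im L=\pi(1-k/N)$ with an error $O((\log N)^3/N)$, simultaneously for all $k$ (Theorem \ref{curves}). It follows that the parametrized curves converge to explicit limits (Corollary \ref{limit}). For the Loewner maps we obtain the rate $(\log N)^2/N$, with an estimate that remains valid close to the hull (Theorem \ref{maps} and Corollary \ref{rate}). These results hold for every $\kappa<8$, and the starting points are only assumed to be bounded. We do not treat other link patterns or unequal growth rates, and the powers of $\log N$ are not claimed to be optimal.

The limit is described by means of Biane's subordination domain [5] and a conservation law for the logarithmic potential. The random counterpart of this law is the martingale which couples SLE with the Gaussian free field [13, 16]; for $\kappa=0$, compare [1]. Our local law for \eqref{dyson} is proved by the method of characteristics of Huang and Landon [12]. To reach the tips we need a derivative estimate of the type introduced by Rohde and Schramm [19], with quantitative dependence on $N$. We derive it from the forward flow on a grid, as in [20], and from a bound on the smallest gap between the driving points.

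Section 2 collects the facts we need about potentials, free convolution and the Loewner equation. In Section 3 we describe the limit hull. Section 4 is devoted to the maps, and Section 5 to the curves.

\section{Preliminary}

Denote by $\Cp$ the upper half-plane. For a compactly supported probability measure $\nu$ on $\R$ and $z\in\Cp$, let
\[G_\nu(z)=\int\frac{d\nu(s)}{z-s},\qquad L_\nu(z)=\int\log(z-s)\,d\nu(s),\]
where the argument is taken in $(0,\pi)$. Then $L_\nu'=G_\nu$, $\Im G_\nu<0$, and
\begin{equation}\label{ward}
|G_\nu'(z)|\le\int\frac{d\nu(s)}{|z-s|^2}=\frac{|\Im G_\nu(z)|}{\Im z}.
\end{equation}
Also, $y\mapsto y|\Im G_\nu(x+iy)|$ is nondecreasing and tends to $1$ as $y\to\infty$.

\begin{lem}\label{comb}
The function $L_\nu$ is one-to-one on $\Cp$. For $0<\theta<\pi$ the set $\{\Im L_\nu=\theta\}$ is an analytic curve, and $L_\nu$ maps it onto a set $\{a+i\theta:a>m\}$ with $m\in[-\infty,\infty)$.
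\end{lem}

\begin{proof}
A difference quotient of $L_\nu$ is an average of $G_\nu$ over a segment, so it is nonzero. For fixed $y>0$, the function $\Im L_\nu(x+iy)$ has negative derivative in $x$ and decreases from $\pi$ to $0$. Hence the level set is an analytic graph over $y\in(0,\infty)$. Its image is a connected open subset of a horizontal line, and $\Re L_\nu(z)\to\infty$ as $z\to\infty$.
\end{proof}

Fix a probability measure $\mu$ on $[-R,R]$, and let $\mu_t$ be the free convolution of $\mu$ with the centered semicircular law of variance $4t$. It is supported in $[-R-4\sqrt t,R+4\sqrt t]$ and is weakly continuous in $(\mu,t)$ [4]. We write $G,L$ for $G_\mu,L_\mu$ and $G_t,L_t$ for $G_{\mu_t},L_{\mu_t}$. For $t>0$ put $H_t(u)=u+4tG(u)$ and
\[v_t(x)=\inf\Big\{y\ge0:\int\frac{d\mu(s)}{(x-s)^2+y^2}\le\frac1{4t}\Big\},\qquad\Omega_t=\{x+iy:y>v_t(x)\}.\]
The following facts are due to Biane [5]. The set $\Omega_t$ equals $\{u\in\Cp:\Im H_t(u)>0\}$, and $G$ extends continuously to $\overline{\Omega_t}$. The map $H_t$ is a homeomorphism of $\overline{\Omega_t}$ onto $\overline{\Cp}$, conformal in the interior, and
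\begin{equation}\label{sub}
G_t(H_t(u))=G(u),\qquad |G_t|\le(4t)^{-1/2}.
\end{equation}
The density of $\mu_t$ at $H_t(x+iv_t(x))$ is $v_t(x)/(4\pi t)$. This density is H\"older continuous of order $1/3$ and is analytic where it is positive. By Privalov's theorem, $G_t$ is then H\"older continuous of order $1/3$ on $\overline{\Cp}$.

Integrating \eqref{sub} in $u$, and then differentiating in $t$, we get
\begin{equation}\label{hj}
L_t(H_t(u))=L(u)+2tG(u)^2,\qquad \partial_tL_t=-2G_t^2 .
\end{equation}
The function $L_t$ is Lipschitz on $\overline{\Cp}$ with constant $(4t)^{-1/2}$, and $\Im L_t(x)=\pi\mu_t((x,\infty))$ for $x\in\R$.

The system \eqref{dyson} has a unique strong solution, and $V_1(t)<\dots<V_N(t)$ for all $t>0$; see [8] and [2, Section 4.3]. For $\kappa=0$ it is the gradient flow of a convex function, and the same is true. Let $\hat G_t,\hat L_t$ be the transforms of $\frac1N\sum_k\delta_{V_k(t)}$. It\^o's formula and symmetrization of the double sum give, for $w\in\Cp$,
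\begin{equation}\label{ito}
d\hat L_t(w)=\Big(-2\hat G_t(w)^2+\frac{4-\kappa}{2N^2}\sum_k\frac1{(w-V_k)^2}\Big)dt-\sqrt{\frac\kappa{N^3}}\sum_k\frac{dB_k}{w-V_k}.
\end{equation}
If some $x_k$ coincide, this formula and the next lemma are obtained by starting at time $\epsilon$ and letting $\epsilon\to0$.

\begin{lem}\label{bounded}
If all $|x_k|\le R$ and $N\ge2$, then
\[\P\Big(\sup_{t\le T}\max_k|V_k(t)|\ge N/2\Big)\le2Ne^{R+4T-N/2}.\]
\end{lem}

\begin{proof}
By convexity, $(\sinh a-\sinh b)/(a-b)\le(\cosh a+\cosh b)/2$. Thus the drift of $\sum_k\cosh V_k$ is at most $(2+\kappa/2N)\sum_k\cosh V_k$, and $e^{-4t}\sum_k\cosh V_k$ is a supermartingale. Apply the maximal inequality.
\end{proof}

Let $\hat K_t$ be the set of $z\in\Cp$ for which the solution of \eqref{loewner} has lifetime at most $t$. Then $\hat g_t$ maps $\Cp\setminus\hat K_t$ conformally onto $\Cp$ [15, Chapter 4]. We denote its inverse by $\hat f_t$. For fixed $z$ put $Y_t=\Im\hat g_t(z)$ and $\Upsilon_t=Y_t/|\hat g_t'(z)|$. From \eqref{loewner},
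\begin{equation}\label{flow}
\begin{gathered}
\partial_t\log Y_t=-\frac2N\sum_k\frac1{|\hat g_t-V_k|^2},\qquad
\partial_t\log\hat g_t'=-\frac2N\sum_k\frac1{(\hat g_t-V_k)^2},\\
\partial_t\log\Upsilon_t=-\frac4N\sum_k\frac{Y_t^2}{|\hat g_t-V_k|^4}.
\end{gathered}
\end{equation}
Since $Y_t$ decreases and $\partial_tY_t^2\ge-4$, it follows that
\begin{equation}\label{crude}
|\log\hat g_t'(z)|\le\log\frac{\Im z}{Y_t}\le\frac12\log\Big(1+\frac{4t}{Y_t^2}\Big),\qquad|\hat g_t(z)-z|\le\frac{2t}{Y_t}.
\end{equation}
The tip of the $k$-th curve is
\[\gamma_k(t)=\lim_{y\downarrow0}\hat f_t(V_k(t)+iy).\]
The existence of this limit, where we use it, is part of Lemma \ref{tip}.

We shall use Koebe's quarter and distortion theorems [18, Chapter 1]. We also use the bound $\P(\sup M\ge\lambda)\le e^{-\lambda^2/2\sigma}$ for a continuous real local martingale with $M_0=0$ and $\langle M\rangle\le\sigma$.

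\section{The limit hull and its boundary}

In this section $\mu$ is any probability measure on $[-R,R]$. The limit chain of [10] is
\[\partial_tg_t(z)=2G_t(g_t(z)),\qquad g_0(z)=z.\]
Denote its hulls by $K_t$ and put $f_t=g_t^{-1}$. The first result solves this equation. For the two measures considered in [11], it reduces to the formulas found there.

\begin{prop}\label{conserve}
We have $L_t(g_t(z))=L(z)$ for $z\in\Cp\setminus K_t$. Consequently $f_t=L^{-1}\circ L_t$, $\Cp\setminus K_t=L^{-1}(L_t(\Cp))$, and
\[f_t\big(u+4tG(u)\big)=L^{-1}\big(L(u)+2tG(u)^2\big),\qquad u\in\Omega_t.\]
\end{prop}

\begin{proof}
By \eqref{hj}, the time derivative of $L_t(g_t(z))$ is $-2G_t^2+G_t\cdot2G_t=0$. The other statements follow from Lemma \ref{comb} and \eqref{hj}.
\end{proof}

For $t>0$ define the open set
\[W_t=\{x\in\R:L_t(x)\in L(\Cp)\},\]
and extend $f_t$ to $W_t$ by the formula $f_t=L^{-1}\circ L_t$.

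\begin{thm}\label{hull}
For every $t>0$, the map $f_t$ is a homeomorphism of $W_t$ onto $\partial K_t\cap\Cp$. It is locally of class $C^{1,1/3}$, and
\[f_t'(x)=\frac{G_t(x)}{G(f_t(x))}\ne0,\qquad x\in W_t.\]
It is analytic near $x$ if $\mu_t$ has positive density at $x$ or if $x\notin\mathrm{supp}(\mu_t)$.
\end{thm}

\begin{proof}
The map $L_t$ is conformal on $\Cp$, continuous on $\overline{\Cp}$, and tends to infinity at infinity. Hence $\partial L_t(\Cp)=L_t(\R)$, and Proposition \ref{conserve} gives $f_t(W_t)=\partial K_t\cap\Cp$. The formula for $f_t'$ and the regularity statements follow from the properties of $G_t$ recalled in Section 2.

Suppose that $G_t(x)=0$ for some real $x$, and let $u=H_t^{-1}(x)$. Then $G(u)=0$, so $u$ is real and $u+iy\in\Omega_t$ for all $y>0$. By \eqref{hj}, $L(u+iy)\to L_t(x)$ as $y\downarrow0$. Since $L$ is a homeomorphism onto its image, $x\notin W_t$. Thus $f_t'\ne0$ on $W_t$.

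Next suppose that $x<x'$ belong to $W_t$ and $L_t(x)=L_t(x')$. Then $\mu_t((x,x'))=0$, so $\Im L_t$ is constant and $\Re L_t$ is strictly concave on $[x,x']$. At the maximum point $c$ of $\Re L_t$ we have $G_t(c)=0$, while $c\in W_t$ by Lemma \ref{comb}. This contradiction shows that $f_t$ is one-to-one on $W_t$. Its inverse is continuous because $L_t$ is proper on $\R$.
\end{proof}

Call $\alpha\in(0,1)$ a \emph{gap level} of $\nu$ if $\nu((-\infty,x])=\alpha$ for all $x$ in some open interval. There are at most countably many gap levels. For any other $\alpha$ there is exactly one $x$ with $\nu((-\infty,x))\le\alpha\le\nu((-\infty,x])$, namely the $\alpha$-quantile.

\begin{lem}\label{gaplevel}
Every gap level of $\mu_t$ is a gap level of $\mu$.
\end{lem}

\begin{proof}
If the density of $\mu_t$ vanishes on an open interval $I$, then $H_t^{-1}(I)$ is an interval of $\R$ on which $G$ is real. For $u$ in this interval, \eqref{hj} gives $\mu((u,\infty))+\frac12\mu(\{u\})=\mu_t((H_t(u),\infty))$, and the right side is constant.
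\end{proof}

We can now define the limit curves. For $0<\alpha<1$ let
\[\Gamma_\alpha=\{z\in\Cp:\Im L(z)=\pi(1-\alpha)\}.\]
If $\alpha$ is not a gap level of $\mu$, let $q_t(\alpha)$ be the $\alpha$-quantile of $\mu_t$, and put
\begin{equation}\label{limitcurve}
\gamma^\alpha(t)=\begin{cases}f_t(q_t(\alpha))&\text{if $t>0$ and }q_t(\alpha)\in W_t,\\ q_0(\alpha)&\text{otherwise.}\end{cases}
\end{equation}
In the first case, $\gamma^\alpha(t)$ is the unique point where $\Gamma_\alpha$ meets $\partial K_t$.

\section{Rate of convergence of the Loewner maps}

From now on $x_1,\dots,x_N\in[-R,R]$ and, unless stated otherwise,
\[\mu=\frac1N\sum_k\delta_{x_k}.\]
Fix $T>0$ and $D\ge1$. Constants $c,C$ depend only on $\kappa,R,T,D$, and $N$ is large in terms of these numbers. \emph{With high probability} means with probability at least $1-N^{-D}$. As $D$ is arbitrary, we may intersect a fixed number of such events. We always include the event $\sup_{t\le T}\max_k|V_k(t)|<N/2$ from Lemma \ref{bounded}.

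The first step is a local law. It is close to [12, Theorem 3.1], but we need it for times of order one and up to the real axis, so we give the proof.

\begin{prop}\label{local}
With high probability,
\[|\hat G_t(w)-G_t(w)|\le\frac{C\log N}{N\,\Im w}\]
for all $t\in[0,T]$ and $w\in\Cp$ with $t+\Im w\ge N^{-2}$.
\end{prop}

\begin{proof}
Let $\Lambda=A\log N$, where $A\ge40$ is a constant to be chosen. First fix $u\in\Cp$ and put
\[\rho=|\Im G(u)|,\qquad u_t=u+4tG(u),\qquad\eta_t=\Im u_t=\Im u-4t\rho.\]
We only consider times $t\le T$ with $N\rho\eta_t\ge4\Lambda$. For these, $G_t(u_t)=G(u)$ and $4t\rho^2\le1$ by \eqref{sub}, so that $\eta_0/\eta_t=1+4t\rho/\eta_t\le1+N$. Put
\[h_t=N\eta_t\big(\hat G_t(u_t)-G(u)\big),\qquad\hat\rho_t=|\Im\hat G_t(u_t)|.\]
Then $h_0=0$. Differentiating \eqref{ito} in $w$ gives $dh=(ah+b)\,dt+dM$, where
\[a=-\frac{4\rho}{\eta_t}-4\hat G_t'(u_t),\quad b=\frac{(\kappa-4)\eta_t}N\sum_k\frac1{(u_t-V_k)^3},\quad dM=\eta_t\sqrt{\frac\kappa N}\sum_k\frac{dB_k}{(u_t-V_k)^2}.\]
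By \eqref{ward},
\[\Re a\le\frac{4(\hat\rho_t-\rho)}{\eta_t}\le\frac{4|h_t|}{N\eta_t^2},\qquad|b|\le\frac{4\hat\rho_t}{\eta_t},\qquad d\langle M,\bar M\rangle\le\frac{8\hat\rho_t}{\eta_t}\,dt.\]
Stop when $|h|$ reaches $\Lambda$. Up to that time $\hat\rho_t\le2\rho$, and therefore
\[\int_0^t\frac{\hat\rho_s}{\eta_s}\,ds\le\frac12\log\frac{\eta_0}{\eta_t}\le\log N,\qquad\int_0^t\frac{4\Lambda^2}{N\eta_s^2}\,ds\le\frac{\Lambda^2}{N\rho\eta_t}\le\frac\Lambda4.\]
The gradient and Hessian of $(1+|h|^2)^{1/2}$ have norm at most $1$. It\^o's formula therefore yields
\[|h_t|\le1+\Lambda/4+8\log N+\tilde M_t,\]
where $\tilde M$ is a real martingale with $\langle\tilde M\rangle\le8\log N$. If $|h|$ reaches $\Lambda$, then $\tilde M$ reaches $\Lambda/2$, which has probability at most $N^{-A^2/64}$. For large $A$ we conclude that, with high probability, $|h|\le\Lambda$ at all the times considered and for all $u$ in a square grid of mesh $N^{-20}$ in $\{u\in\Cp:|u|\le2N^3\}$.

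Now let $0<t\le T$ and $w=x+i\eta$, with $t+\eta\ge N^{-2}/2$. We claim that
\begin{equation}\label{adm}
N\eta|\Im G_t(w)|\ge5\Lambda\quad\Longrightarrow\quad|\hat G_t(w)-G_t(w)|\le\frac{2\Lambda}{N\eta}.
\end{equation}
Both measures are supported in $[-N,N]$, so
\begin{equation}\label{far}
|\hat G_t(w)-G_t(w)|\le4N/|w|^2\qquad\text{for }|w|\ge N^3.
\end{equation}
This proves \eqref{adm} for such $w$. If $|w|<N^3$, the hypothesis of \eqref{adm} implies $|\Im G_t(w)|\ge N^{-4}$. It also implies $\eta\ge N^{-2}/4$, since otherwise $t\ge N^{-2}/4$ and $|G_t|\le N$. Choose a grid point $u$ within $N^{-20}$ of $H_t^{-1}(w)=w-4tG_t(w)$. Cauchy transforms are $CN^4$-Lipschitz at the heights involved. Hence $|G(u)-G_t(w)|+|u_t-w|\le CN^{-16}$, so $N\rho\eta_t\ge4\Lambda$, and \eqref{adm} follows from $|h_t|\le\Lambda$.

If the hypothesis of \eqref{adm} fails, choose $\eta_*>\eta$ with $N\eta_*|\Im G_t(x+i\eta_*)|=5\Lambda$. By monotonicity and \eqref{adm},
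\[N\eta|\Im\hat G_t(w)|\le N\eta_*|\Im\hat G_t(x+i\eta_*)|\le7\Lambda.\]
In both cases, then, $|\Im(\hat G_t-G_t)(w)|\le7\Lambda/(N\eta)$. The gradient estimate for harmonic functions on $B(w,\eta/2)$ gives $|(\hat G_t-G_t)'(w)|\le C\Lambda/(N\eta^2)$ when $t+\eta\ge N^{-2}$. Integrating along the vertical ray from $w$ to $\infty$ finishes the proof.
\end{proof}

The main result of this section compares $\hat f_t$ with $f_t=L^{-1}\circ L_t$ in the coordinate $L$.

\begin{thm}\label{maps}
Let $0<y\le1/N$. With high probability,
\[\big|L(\hat f_t(w))-L_t(w)\big|+\big|\hat L_t(w)-L_t(w)\big|\le\frac{C\log N\,\log(1/y)}N\]
for all $t\in[0,T]$ and all $w$ with $|w|\le N$, $\Im w\ge y$ and $t+\Im w\ge N^{-2}$. The constant $C$ does not depend on $y$.
\end{thm}

\begin{proof}
The bound for $\hat L_t-L_t$ follows by integrating Proposition \ref{local} and \eqref{far} along the vertical ray above $w$. With $\ell=\log(1/y)$, it remains to prove that
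\begin{equation}\label{goal}
N\big|\hat L_t(w)-L(\hat f_t(w))\big|\le C\ell.
\end{equation}
For fixed $z\in\Cp$ let
\[M_t=N\big(\hat L_t(\hat g_t(z))-L(z)\big)+\Big(1-\frac\kappa4\Big)\log\hat g_t'(z).\]
By \eqref{loewner}, \eqref{ito} and \eqref{flow}, the drift terms cancel and
\[M_0=0,\qquad dM_t=-\sqrt{\frac\kappa N}\sum_k\frac{dB_k}{\hat g_t(z)-V_k},\qquad\langle M,\bar M\rangle_t=\frac\kappa2\log\frac{\Im z}{Y_t}.\]
As long as $t\le T$ and $Y_t\ge y/2$, both this variation and $|\log\hat g_t'(z)|$ are at most $C\ell$, by \eqref{crude}. The martingale tail bound shows that, for a larger constant $C$,
\begin{equation}\label{gridbound}
N|\hat L_t(\hat g_t(z))-L(z)|\le C\ell
\end{equation}
at all such times, except with probability $y^{D+17}$. Thus, with high probability, \eqref{gridbound} holds for all $z$ in a square grid of mesh $y^5$ in $\{z\in\Cp:|z|\le y^{-3}\}$.

Given $w$ as in the statement, put $z=\hat f_t(w)$. By \eqref{crude}, $\Im z\ge y$, $|z|\le y^{-3}/2$ and $|\hat f_t'(w)|\ge cy$. By the quarter theorem, $\hat f_t(B(w,y^3))$ contains $B(z,cy^4/4)$. It therefore contains a grid point $z'=\hat f_t(w')$ with $|z'-z|\le y^5$ and $|w'-w|\le y^3$. Both $L$ and $\hat L_t$ are $2/y$-Lipschitz above the height $y/2$, so \eqref{gridbound} at $z'$ implies \eqref{goal}.
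\end{proof}

\begin{cor}\label{rate}
There is a constant $C$ such that, with $\epsilon=C(\log N)^2/N$, the following holds with high probability. Let $t\le T$ and $z\in\Cp\setminus K_t$, and suppose that $w=g_t(z)$ satisfies
\[|w|\le N/2,\qquad\Im w\ge2/N,\qquad\Im w\,|\Im G_t(w)|\ge12\epsilon.\]
Then $z\notin\hat K_t$ and
\[|\hat g_t(z)-g_t(z)|\le\frac{6\epsilon}{|\Im G_t(w)|}.\]
In particular, for fixed $\delta>0$ the error is $O((\log N)^2/N)$, uniformly over $t\le T$ and all $z$ with $|z|\le1/\delta$ and $\Im g_t(z)\ge\delta$.
\end{cor}

\begin{proof}
Let $\epsilon$ be the bound of Theorem \ref{maps} for $y=1/N$. Put $\rho=|\Im G_t(w)|$ and $s=6\epsilon/\rho\le\Im w/2$. By Harnack's inequality, $|\Im G_t|\ge\rho/3$ on $B(w,s)$. Hence $|L_t-L_t(w)|\ge2\epsilon$ on the boundary of this disc. By Rouch\'e's theorem there is $w'\in B(w,s)$ with $L(\hat f_t(w'))=L_t(w)=L(z)$. Since $L$ is one-to-one, $\hat f_t(w')=z$.
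\end{proof}

The order $1/N$ is already present in the expansion at infinity. Indeed, the coefficient of $z^{-2}$ in $\hat g_t(z)-g_t(z)$ equals $2\sqrt\kappa\,N^{-1}\int_0^tB(s)\,ds$, where $B=N^{-1/2}\sum_kB_k$ is a standard Brownian motion. For $\kappa=0$, the coefficient of $z^{-3}$ equals $-4t^2/N$.

\section{Convergence of the curves}

Theorem \ref{maps} locates the point $\hat f_t(V_k+iy)$ even when $\log(1/y)$ is of order $(\log N)^2$. We shall show that at this height the point is already very close to the tip. This requires control of the gaps $\Delta_k=V_{k+1}-V_k$. Put
\[p=\frac{8-\kappa}{1000\log N},\qquad\Delta=\min_k\Delta_k,\qquad S=\sum_k\Delta_k^{-2-p},\qquad t_0=\frac1{2N^2}.\]
Inverse powers of the gaps were estimated in [17] under strong repulsion. The small exponent $p$ allows us to treat a fixed $\kappa$.

\begin{lem}\label{gaps}
We have $\E\int_{t_0}^\infty S\,dt\le N^4$. With high probability, $\Delta(t)\ge e^{-C(\log N)^2}$ for all $t\ge t_0$.
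\end{lem}

\begin{proof}
Let $r=2+p$ and $\Phi=\sum_{i<j}(V_j-V_i)^{-p}$. By It\^o's formula, the drift of $\Phi$ is
\[-\frac pN\big(8-\kappa(1+p)\big)\sum_{i<j}(V_j-V_i)^{-r}+\frac{4p}N\sum_{i<j<l}J_{ijl},\qquad J_{ijl}=\frac{u^{1-p}+v^{1-p}-s^{1-p}}{uvs},\]
where $u=V_j-V_i$, $v=V_l-V_j$ and $s=u+v$. If $u\le v$, the numerator of $J_{ijl}$ is
\[u^{1-p}\big(1-(u/s)^p\big)+v^{1-p}\big(1-(v/s)^p\big)\le p\,u^{1-p}\big(\log(s/u)+1\big).\]
We have $v\ge s/2$, $1+\log(s/u)\le4(s/u)^{1/4}$ and $p\le1/4$. Using also the symmetry in $u$ and $v$, we obtain in all cases
\[J_{ijl}\le8p\,s^{-3/2-p}\big(u^{-1/2}+v^{-1/2}\big).\]
Put $m=l-i$ and $n=j-i$. Let $A$ and $A'$ be the averages of $\Delta_k^{-r}$ over the gaps making up $s$ and $u$, respectively. Jensen's inequality gives $(s/m)^{-r}\le A$ and $(u/n)^{-r}\le A'$, so that
\[s^{-3/2-p}u^{-1/2}\le m^{-3/2}n^{-1/2}(A+A').\]
For fixed $m$ and $n$, the sum of $A+A'$ over $i$ is at most $2S$. Moreover, $\sum_{n<m\le N}m^{-3/2}n^{-1/2}\le2\log N$. The term with $v$ is treated in the same way, and we get $\sum J_{ijl}\le64pS\log N$. By the choice of $p$, the drift of $\Phi$ is at most $-bS$, where $b=(8-\kappa)p/(2N)$.

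Assume first that the $x_k$ are distinct. Then $\Phi+b\int S\,dt$ is a nonnegative supermartingale. Thus $\varphi(t)=N^{-2}\E\Phi(t)$ is nonincreasing and $b\int_t^\infty\E S\le N^2\varphi(t)$. Since $\Phi\le N^2\Delta^{-p}$, Jensen's inequality gives $\E S\ge\varphi^{1+2/p}$. The interval of times on which $2^n<\varphi\le2^{n+1}$ therefore has length at most $2N^2b^{-1}2^{-2n/p}$. As $2^{-2/p}\le N^{-100}$, these lengths have sum less than $N^{-3}$ over $n\ge1$. Hence $\E\Phi(t)\le2N^2$ for $t\ge N^{-3}$, for every choice of distinct starting points.

The Markov property at time $N^{-3}$ now gives $\E\Phi(t_0)\le2N^2$ for arbitrary starting points. It follows that $\E\int_{t_0}^\infty S\,dt\le2N^2/b\le N^4$. The maximal inequality shows that, with high probability, $\Delta^{-p}\le\Phi\le2N^{D+2}$ on $[t_0,\infty)$.
\end{proof}

\begin{lem}\label{tip}
With high probability,
\[y\,|\hat f_t'(V_k(t)+iy)|\le y^{p/8}\]
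for all $k$, all $t\in[N^{-2},T]$ and all $0<y\le e^{-C(\log N)^2}$. On this event each $\gamma_k$ exists and is continuous on $[N^{-2},T]$, and for these values of $k,t,y$,
\[|\gamma_k(t)-\hat f_t(V_k(t)+iy)|\le8p^{-1}y^{p/8}.\]
\end{lem}

\begin{proof}
Fix $k$ and a point $z$ with $0<\Im z\le1+\sqrt{1+4T}$. Write $\hat g_t(z)-V_k=W=X+iY$, and put
\[q=\frac{8-\kappa}{16},\qquad Z=\Upsilon\,Y^{q-p}|W|^{-q}.\]
For large $N$ we have $p\le q^2\le q/2$. Note that $Z\le C|W|^{-p}$, since $\Upsilon$ decreases. Also,
\[d\log W=\Big(\frac{2-\kappa/2}{NW^2}+\frac\xi W\Big)dt-\sqrt{\frac\kappa N}\frac{dB_k}W,\qquad\xi=\frac1N\sum_{j\ne k}\Big(\frac2{\hat g_t-V_j}-\frac4{V_k-V_j}\Big).\]
Together with \eqref{flow}, this shows that $Z$ has drift $\lambda Z$, where
\[\lambda\le\frac{\big(2p-\frac q2(8-\kappa-\kappa q)\big)X^2+\big(2p-4-\frac{\kappa q}2\big)Y^2}{N|W|^4}+\frac{q|\xi|}{|W|}-\frac qN\sum_{j\ne k}\frac1{|\hat g_t-V_j|^2}.\]
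The coefficients of $X^2$ and $Y^2$ in the numerator are both at most $-2q^2$. There are two cases.

If $|W|\le q\Delta/(8N)$, then $|\xi|\le8/\Delta$, and hence $\lambda\le-q^2/(N|W|^2)$.

If $|W|>q\Delta/(8N)$, we use
\[\frac2{|\hat g_t-V_j||W|}\le\frac1{|\hat g_t-V_j|^2}+\frac1{|W|^2}\]
to get $\lambda\le q/|W|^2+4q/(\Delta|W|)\le CN^2\Delta^{-2}$. In this case $Z\le C\Delta^{-p}$, because $N^p$ is bounded.

Put $s=t-t_0$. For $t\in[t_0,T]$, the drift $2sZ+s^2\lambda Z$ of $s^2Z$ is at most $C(N+N^2S)$. This is clear in the second case. In the first case the drift is at most $\min\{2sZ,\,N|W|^2Z/q^2\}\le CN$. The process $s^2Z$ is nonnegative and vanishes at $t_0$. Stopping it before the lifetime of $z$ and applying Lemma \ref{gaps}, we obtain for $a>0$
\begin{equation}\label{Ztail}
\P\big(Z_t\ge a\text{ for some }t\in[N^{-2},T]\text{ with }z\notin\hat K_t\big)\le CN^{10}/a.
\end{equation}

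Now let $n\ge0$. Suppose that for some $k$, some $t\in[N^{-2},T]$ and some $y\in(2^{-n-1},2^{-n}]$, the point $w=V_k(t)+iy$ satisfies $\sigma:=y|\hat f_t'(w)|>y^{p/8}$. We have $\Im\hat f_t(w)\le\sqrt{1+4T}$. We also have $|\Re\hat f_t(w)|\le N/2$, because the flow moves points with $|\Re z|>N/2$ away from the imaginary axis. By the quarter theorem, $\hat f_t(B(w,y/2))$ contains $B(\hat f_t(w),\sigma/8)$. It therefore contains a point $z$ of the square grid of mesh $2^{-(n+1)p/8}/16$ in the rectangle $|\Re z|\le N$, $0<\Im z\le1+\sqrt{1+4T}$. For this point, $Y\ge y/2$ and $|W|\le3y/2$, and $\Upsilon\ge2\sigma/27$ by the distortion theorem. Hence
\[Z_t\ge c\sigma y^{-p}\ge c\,2^{7np/8}.\]
The grid has at most $CN2^{np/4}$ points. By \eqref{Ztail} and a union bound over the grid and over $k$, the event under consideration has probability at most $CN^{12}2^{-5np/8}$. The sum of these bounds over $n\ge C(\log N)^2$ is less than $N^{-D-1}$ if $C$ is large. This proves the first assertion. Integration in $y$ shows that the continuous functions $t\mapsto\hat f_t(V_k(t)+iy)$ converge uniformly as $y\downarrow0$, with the stated error.
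\end{proof}

The main theorem follows by combining these lemmas with Theorem \ref{maps}.

\begin{thm}\label{curves}
There is a constant $C$ such that, with $\epsilon_N=C(\log N)^3/N$, the following statements hold with high probability, for all $1\le k\le N$ and all $t\in[N^{-2},T]$.
\\ $(i)$ We have $|\mu_t((-\infty,V_k(t)])-k/N|\le\epsilon_N$.
\\ $(ii)$ The tip $\gamma_k(t)$ lies within distance $N^{-D}$ of a point $\zeta\in\Cp$ such that
\[|L(\zeta)-L_t(V_k(t))|\le\epsilon_N,\qquad|\Im L(\zeta)-\pi(1-k/N)|\le\epsilon_N.\]
\end{thm}

\begin{proof}
Take $y=e^{-A(\log N)^2}$ with a large constant $A$, and put $w=V_k(t)+iy$ and $\zeta=\hat f_t(w)$. By Lemmas \ref{gaps} and \ref{tip}, with high probability $y\le\Delta(t)/N$ and $|\gamma_k(t)-\zeta|\le N^{-D}$. The first inequality gives
\[\Im\hat L_t(w)=\frac1N\sum_j\arg(V_k-V_j+iy)=\pi(1-k/N)+O(1/N).\]
By Theorem \ref{maps}, both $L(\zeta)$ and $\hat L_t(w)$ are within $C(\log N)^3/N$ of $L_t(w)$. Finally, $|L_t(w)-L_t(V_k(t))|\le Ny$ by \eqref{sub}, and $\Im L_t(x)=\pi\mu_t((x,\infty))$. Both statements follow.
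\end{proof}

Away from the real axis, these estimates can be read in the Euclidean metric.

\begin{cor}\label{euclid}
Let $Q\subset\Cp$ be compact and $\delta>0$. There is a constant $C'$, depending also on $Q$ and $\delta$, such that for large $N$ the following statements hold with high probability, for all $k$ and $t\in[N^{-2},T]$.
\\ $(i)$ If $\gamma_k(t)\in Q$, then $\mathrm{dist}(\gamma_k(t),\Gamma_{k/N})\le C'(\log N)^3/N$.
\\ $(ii)$ Suppose that $t\ge\delta$, that $\mu_t((-\infty,x])=k/N$, and that $\mu_t$ has density at least $\delta$ on $[x-\delta,x+\delta]$. If $x\in W_t$ and $f_t(x)\in Q$, then $|\gamma_k(t)-f_t(x)|\le C'(\log N)^3/N$.
\end{cor}

\begin{proof}
Since $|\Im G(z)|\ge\Im z/(|z|+R)^2$, the horizontal derivative of $\Im L$ is bounded away from zero near $Q$, uniformly in $\mu$. This gives (i). In (ii), Theorem \ref{curves} yields $|V_k(t)-x|\le\epsilon_N/\delta$. By \eqref{sub}, $L(\zeta)$ is then within a constant multiple of $\epsilon_N$ of $L_t(x)=L(f_t(x))$. The claim follows from the quarter theorem and the injectivity of $L$.
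\end{proof}

In the next result $\mu$ denotes the limit of the initial distributions, and $\gamma^\alpha$ is the curve \eqref{limitcurve} associated with it.

\begin{cor}\label{limit}
Suppose that the starting points lie in $[-R,R]$ and that their empirical measures converge weakly to $\mu$. Let $k_N/N\to\alpha$, where $\alpha\in(0,1)$ is not a gap level of $\mu$. Then $\gamma^\alpha$ is continuous and
\[\sup_{N^{-2}\le t\le T}|\gamma_{k_N}(t)-\gamma^\alpha(t)|\longrightarrow0\qquad\text{in probability.}\]
\end{cor}

\begin{proof}
Mark with a superscript $(N)$ the deterministic objects built from the $N$-th initial measure. For each $N$ choose any outcome in the event of Theorem \ref{curves}, and let $t_N\in[N^{-2},T]$ tend to $t$. It suffices to prove that $\gamma_{k_N}(t_N)\to\gamma^\alpha(t)$, along the full sequence or any subsequence. Indeed, convergence along all such sequences of times implies both the continuity of the limit and uniform convergence.

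Let $\zeta_N$ be the points given by Theorem \ref{curves}(ii). By part (i) of that theorem, the points $V_{k_N}(t_N)$ are bounded, so $\Re L^{(N)}(\zeta_N)$ is bounded above. Since $\Re L^{(N)}(z)\ge\log(|z|-R)$ for $|z|>R$, the sequence $\zeta_N$ is bounded. If it has a real limit point $x$, then $\Im L^{(N)}(\zeta_N)\to\pi(1-\alpha)$ implies
\[\mu((x,\infty))\le1-\alpha\le\mu([x,\infty)),\]
that is, $x=q_0(\alpha)$. If $t=0$, all limit points are real, because $\Im\gamma_k(s)\le2\sqrt s$. This settles the case $t=0$.

Let $t>0$. We have $\mu^{(N)}_{t_N}\to\mu_t$ weakly, so $V_{k_N}(t_N)\to q_t(\alpha)$ by Theorem \ref{curves}(i) and Lemma \ref{gaplevel}. The functions $L^{(N)}_{t_N}$ are uniformly Lipschitz for large $N$, and therefore converge to $L_t$ locally uniformly on $\overline{\Cp}$. It follows that
\[L^{(N)}(\zeta_N)\to L_t(q_t(\alpha)).\]
If $q_t(\alpha)\in W_t$, Hurwitz's theorem and the injectivity of $L^{(N)}$ give $\zeta_N\to f_t(q_t(\alpha))$. If $q_t(\alpha)\notin W_t$, then $\zeta_N$ has no limit point in $\Cp$, and so $\zeta_N\to q_0(\alpha)$.
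\end{proof}

We end with two examples. For $\mu=\delta_0$ we have $L(z)=\log z$, and $\Omega_t$ is the part of $\Cp$ outside the disc $|u|\le2\sqrt t$. Proposition \ref{conserve} gives $f_t(u+4t/u)=ue^{2t/u^2}$. Taking $u=2i\sqrt t\,e^{-i\phi}$ with $|\phi|<\pi/2$, we find
\[\gamma^\alpha(t)=2\sqrt t\,e^{-\frac12\cos2\phi}\,e^{i\pi(1-\alpha)},\qquad\alpha=\frac12+\frac{2\phi+\sin2\phi}{2\pi}.\]
Thus the curves converge to straight rays with uniformly distributed directions, and their tips fill out the boundary computed in [11].

Next let $\mu=a\delta_{-1}+(1-a)\delta_1$, where $0<a<1$ and $a\ne1/2$. On $(-1,1)$ the function $G$ has one zero $c$, and the strictly convex function $-G'$ has its minimum at a point $u_*$. These points are determined by
\[\frac{1+c}{1-c}=\frac a{1-a},\qquad\frac{1+u_*}{1-u_*}=\Big(\frac a{1-a}\Big)^{1/3},\]
so $G(u_*)\ne0$. Take $t=1/(4|G'(u_*)|)$ and $x_*=H_t(u_*)$. Since $G'<-1/(4t)$ on $(-1,1)\setminus\{u_*\}$,
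\[\Re L(c)<\Re L(u_*)+G(u_*)(c-u_*)-\frac{(c-u_*)^2}{8t}\le\Re L(u_*)+2tG(u_*)^2.\]
Hence $L_t(x_*)=L(c)+s$ for some $s>0$, by \eqref{hj}. Near $c$ we have $L(z)-L(c)\sim G'(c)(z-c)^2/2$ with $G'(c)<0$, so $L(c)+s\in L(\Cp)$ for small $s>0$. By Lemma \ref{comb} this holds for all $s>0$, and therefore $x_*\in W_t$.

The function $H_t-x_*$ has a triple zero at $u_*$, and $v_t>0$ on both sides of $u_*$. Consequently $|\Im G_t(x)|$ is comparable to $|x-x_*|^{1/3}$ for real $x$ near $x_*$, while $G_t(x_*)$ is real and nonzero. By the formula for $f_t'$ in Theorem \ref{hull}, the tangent directions of $\partial K_t$ at $f_t(x)$ and at $f_t(x_*)$ differ by an angle comparable to $|x-x_*|^{1/3}$. The exponent $1/3$ in that theorem is therefore the best possible.

\begin{thebibliography}{99}

\bibitem{1} T. Alberts, S.-S. Byun, N.-G. Kang and N. Makarov, \emph{Pole dynamics and an integral of motion for multiple SLE(0)}, arXiv:2011.05714.

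\bibitem{2} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{3} M. Bauer, D. Bernard and K. Kyt\"ol\"a, \emph{Multiple Schramm--Loewner evolutions and statistical mechanics martingales}, J. Stat. Phys. 120 (2005), 1125--1163.

\bibitem{4} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993), 733--773.

\bibitem{5} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{6} A. Campbell, K. Luh and V. Margarint, \emph{Rate of convergence in multiple SLE using random matrix theory}, arXiv:2301.04722.

\bibitem{7} J. Cardy, \emph{Stochastic Loewner evolution and Dyson's circular ensembles}, J. Phys. A 36 (2003), L379--L386.

\bibitem{8} E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields 107 (1997), 429--449.

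\bibitem{9} A. del Monaco, I. Hotta and S. Schlei{\ss}inger, \emph{Tightness results for infinite-slit limits of the chordal Loewner equation}, arXiv:1608.04084.

\bibitem{10} A. del Monaco and S. Schlei{\ss}inger, \emph{Multiple SLE and the complex Burgers equation}, Math. Nachr. 289 (2016), 2007--2018; arXiv:1506.04679.

\bibitem{11} I. Hotta and M. Katori, \emph{Hydrodynamic limit of multiple SLE}, J. Stat. Phys. 171 (2018), 166--188.

\bibitem{12} J. Huang and B. Landon, \emph{Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential}, arXiv:1612.06306.

\bibitem{13} M. Katori and S. Koshida, \emph{Gaussian free fields coupled with multiple SLEs driven by stochastic log-gases}, arXiv:2001.03079.

\bibitem{14} M. Katori and S. Koshida, \emph{Three phases of multiple SLE driven by non-colliding Dyson's Brownian motions}, arXiv:2011.10291.

\bibitem{15} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, American Mathematical Society, 2005.

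\bibitem{16} J. Miller and S. Sheffield, \emph{Imaginary geometry I: interacting SLEs}, Probab. Theory Related Fields 164 (2016), 553--705.

\bibitem{17} H.-L. Ngo and D. Taguchi, \emph{Semi-implicit Euler--Maruyama approximation for noncolliding particle systems}, Ann. Appl. Probab. 30 (2020), 673--705.

\bibitem{18} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{19} S. Rohde and O. Schramm, \emph{Basic properties of SLE}, Ann. of Math. 161 (2005), 883--924.

\bibitem{20} Y. Yuan, \emph{Refined regularity of SLE}, arXiv:2109.12992.

\end{thebibliography}

\end{document}
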